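\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{defin}[equation]{Definition}
\newtheorem{prob}[equation]{Problem}
\theoremstyle{definition}
\newtheorem{say}[equation]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Sol}{\mathcal{S}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nul}{\operatorname{Nul}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[The least index in higher genus]{The least index of nondegenerate holomorphic maps and minimal surfaces of higher genus}
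\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Morse index of a complete orientable minimal surface of finite total curvature depends only on its Gauss map. In genus zero a generic map of degree $d$ has nullity three and index $2d-1$. We show that in genus $g$ the least index of a map of nullity three is exactly $2d-2g-1$, provided $d\geq 5g$, and we list all the values that occur. For large $d$ each of them is attained by a complete immersed minimal surface with one end.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $M$ be a compact Riemann surface of genus $g$ and let $\phi:M\to S^2$ be a holomorphic map of degree $d\geq1$. Denote by $dA$ the pull-back of the area form of the unit sphere and set
\begin{equation}
Q(f):=\int_M|df|^2-2\int_M|f|^2\,dA .
\end{equation}
The first integral depends only on the conformal structure. The index and the nullity of $Q$ are denoted by $\Ind\phi$ and $\Nul\phi$. By a theorem of Fischer-Colbrie \cite{FC}, the Morse index of a complete orientable minimal surface of finite total curvature in $\R^3$ equals the index of its Gauss map. The coordinates of $\phi$ lie in the null space of $Q$. We call $\phi$ \emph{nondegenerate} if they span it, that is if $\Nul\phi=3$.

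These invariants were studied by Montiel and Ros \cite{MR} and by Ejiri and Kotani \cite{EK}. Their work leads to the following question.

\begin{prob}\label{problem}
Given $g$ and $d$, how small can the index of a nondegenerate map be? Which values does it take?
\end{prob}

For $g=0$ a generic map is nondegenerate and has index $2d-1$ \cite{EK}. In positive genus the index has been computed for various special maps, see for example \cite{MR,Na,TGM}. For general maps there are upper bounds, due to Tysk \cite{Ty} and to Ejiri and Micallef \cite{EM}, and lower bounds, due to Grigor'yan, Netrusov and Yau \cite{GNY}, Ros \cite{Ro}, and Chodosh and Maximo \cite{CM}. In terms of the Gauss map the last of these reads
\begin{equation}\label{CM}
\Ind\phi\geq\frac{4d-2g-1}{3}.
\end{equation}

We solve Problem \ref{problem} in every genus, once the degree is at least $5g$.

\begin{teo}\label{main}
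If $d\geq g$, then every holomorphic map satisfies
\begin{equation}\label{lower}
\Ind\phi+\tfrac12(\Nul\phi-3)\geq 2d-2g-1 .
\end{equation}
If $d\geq5g$, equality holds for some nondegenerate map. More precisely, the indices of the nondegenerate maps of degree $d\geq 5g$ on surfaces of genus $g$ are exactly the integers from $2d-2g-1$ to $2d+g-1$.
\end{teo}

For the Gauss map of a complete minimal immersion whose ends have multiplicities $m_1,\dots,m_r$, the formula of Jorge and Meeks \cite{JM} gives $2d=2g-2+\sum(m_j+1)$. So $d\geq g$, and the right hand side of \eqref{lower} equals $\sum(m_j+1)-3$. The genus has disappeared. Our second result says that the bound is nevertheless attained in every genus.

\begin{teo}\label{minimal}
For every $g$ there is $d_0$ with the following property. If $d\geq d_0$ and $2d-2g-1\leq I\leq 2d+g-1$, then there is a complete immersed orientable minimal surface in $\R^3$ with genus $g$, one end, total curvature $-4\pi d$, nondegenerate Gauss map and Morse index $I$.
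\end{teo}

Some lower bound on $d$ that is linear in $g$ is needed in Theorem \ref{main}: for $g\leq d\leq 2g$ the value $2d-2g-1$ does not occur (Proposition \ref{threshold}). We do not decide whether it occurs for $2g<d<5g$. Nor do we determine the least index of degenerate maps.

In Section \ref{sec:fields} we attach to $\phi$ a $3g$-dimensional space of cohomology classes, endowed with a Hermitian form. In Section \ref{sec:index} we express the index through the signature of this form (Theorem \ref{formula}). Two earlier ideas lie behind this. The link between the null space of $Q$ and branched minimal surfaces with flat ends is due to \cite{MR,EK}. For triply periodic minimal surfaces, the use of the signature of a period form to compute the index is due to Ejiri, see \cite{ES}.

The lowest index corresponds to a negative definite form, and the main point is to find maps for which this happens. In Section \ref{sec:tori} we compute the form on an explicit family of maps of degree five on the hexagonal torus. For a suitable parameter it becomes negative definite far out along a one-parameter group of M\"obius transformations. In Section \ref{sec:necks} we join such tori by small necks and prove Theorem \ref{main}. Section \ref{sec:applications} contains the application to minimal surfaces.

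\section{Multivalued vector fields}\label{sec:fields}

\begin{say}\label{notation}
We always assume $d\geq g$. Let $L$ be the pull-back by $\phi$ of the holomorphic tangent bundle of $S^2$. Its degree is $2d>2g-2$. Hence
\[
H^1(L)=0,\qquad H^0(K_M\otimes L^{-1})=0,\qquad h:=\dim H^0(L)=2d+1-g .
\]
Let $e_p$ be the local degree of $\phi$ at $p$. By the Riemann--Hurwitz formula $b:=\sum_p(e_p-1)=2d+2g-2$.

We write $z$ for a stereographic coordinate on $S^2$, and also for its composition with $\phi$. In local computations we rotate the sphere so that $z$ is finite at the given point. The round metric is $\rho|dz|^2$, where
\[
\rho=\frac{4}{(1+|z|^2)^2},\qquad(\log\rho)_{z\bar z}=-\frac\rho2 .
\]
Sections $u\,\partial_z$ of $L$ and $A\,dz$ of $L^{-1}$ are identified with their coefficients. A prime denotes $d/dz$. The function $\nabla u:=\rho^{-1}(\rho u)_z$ does not depend on the coordinate. If $u$ is holomorphic, then
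\begin{equation}\label{nabla}
(\nabla u)_{\bar z}=-\tfrac12\rho u .
\end{equation}
\end{say}

\begin{say}\label{herm}
Let $\s$ be the space of holomorphic vector fields on $S^2$. We write them as polynomials $s=\alpha+\beta Z+\gamma Z^2$, and we regard $\s$ as a subspace of $H^0(L)$. It carries the invariant symmetric bilinear form with $(s,s)=4\alpha\gamma-\beta^2$. A direct computation gives
\begin{equation}\label{sigma}
(\nabla s)_z=\rho\,\overline{\sigma s},\qquad\text{where}\quad
\sigma s:=\tfrac12(\bar\gamma-\bar\beta Z+\bar\alpha Z^2).
\end{equation}
Note that $(s,\sigma s)=|\alpha|^2+\frac12|\beta|^2+|\gamma|^2$. Define a Hermitian form on $H^1(M,\s)$ by
\[
H(P_1,P_2):=i\int_M(P_1\wedge\sigma P_2).
\]
For $\theta\in H^1(M,\C)$ put $n(\theta):=i\int_M\theta\wedge\bar\theta$. If $P=\frac12\theta_0Z^2-\theta_1Z+\frac12\theta_2$, then
\begin{equation}\label{components}
4H(P,P)=n(\theta_0)+2n(\theta_1)+n(\theta_2).
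\end{equation}
\end{say}

\begin{say}\label{multi}
A \emph{multivalued field} is a meromorphic section $u$ of $L$ over the universal cover of $M$ that changes by an element of $\s$ under each deck transformation. These increments form the \emph{period class} $P(u)\in H^1(M,\s)$.

Let $E$ be a divisor with $H^1(L(E))=0$. Then every class is the period class of a multivalued field that lies locally in $\s+\OO(L(E))$. To see this, take a smooth multivalued section with the given periods that belongs to $\s$ near the support of $E$, and correct it by solving a $\bar\partial$-equation in $L(E)$. Taking $E=0$, we find that the holomorphic multivalued fields modulo $\s$ form a space of dimension
\begin{equation}\label{dimension}
6g+h-3=3g+b .
\end{equation}
\end{say}

\begin{say}\label{hat}
Let $\hat u:=u+u'(Z-z)+\frac12u''(Z-z)^2$ be the element of $\s$ with the same $2$-jet as $u$. Then
\[
d\hat u=\tfrac12(Z-z)^2\,\eta,\qquad\eta:=du''.
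\]
This is a single-valued $\s$-valued differential of the second kind, and its class is $P(u)$. The coefficient $\eta$ is a meromorphic section of $K_M\otimes L^{-1}$. Conversely, every differential of the second kind of the form $\frac12(Z-z)^2\eta$ arises in this way: one obtains $u$ by evaluating a primitive at $Z=z$.

If $w$ is a second multivalued field, then $(\hat u,d\hat w)=u\,dw''$, and this differs from $u''dw$ by a locally exact form. So the reciprocity law for differentials of the second kind \cite[Chapter 2]{GH} yields
\begin{equation}\label{reciprocity}
\int_M\bigl(P(u)\wedge P(w)\bigr)=2\pi i\sum_p\res_p(u''dw).
\end{equation}
\end{say}

\begin{defin}
A multivalued field $u$ is \emph{admissible} if $u$ and $u'$ are holomorphic. Let $\Sol$ be the space of admissible fields modulo $\s$. Set
\[
\V:=P(\Sol)\subset H^1(M,\s),\qquad\nu:=\dim\ker(P|_{\Sol}).
\]
Denote by $q=q(\phi)$ the number of positive squares of $H|_{\V}$ and by $n_0$ its nullity.
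\end{defin}

\begin{say}\label{polar}
A field $u$ is admissible if and only if $u''$ has a pole of order at most $e_p-1$ at each point $p$. Equivalently, $d\hat u$ has a pole of order at most $e_p$.

Let $\Pi$ be the space of collections of polar parts of sections of $L^{-1}$, of order at most $e_p-1$ at each $p$. It has dimension $b$. For $c\in\Pi$ and a holomorphic multivalued field $w$ set
\[
\langle c,w\rangle:=\sum_p\res_p(c\,dw).
\]
Since $c\,dz$ is holomorphic, the choice of the branch of $w$ is irrelevant. Clearly $w$ is admissible if and only if $\langle\Pi,w\rangle=0$. Let $\Pi_0\subset\Pi$ be the annihilator of $H^0(L)$. The single-valued admissible fields form a space of dimension $3+\nu$. Therefore
\begin{equation}\label{codim}
\dim\Pi/\Pi_0=h-3-\nu,\qquad\dim\Pi_0=3g+\nu .
\end{equation}
\end{say}

\begin{lemma}\label{iso}
The map that sends $u$ to the polar part $c(u'')$ of $u''$ is an isomorphism $\Sol\to\Pi_0$. In particular $\dim\V=3g$.
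\end{lemma}

\begin{proof}
By \eqref{reciprocity}, $\langle c(u''),w\rangle$ vanishes whenever $P(w)=0$ or $P(u)=0$. The first case shows that $c(u'')\in\Pi_0$. If $c(u'')=0$, then $\eta\in H^0(K_M\otimes L^{-1})=0$, so $u\in\s$. Thus the map is injective.

The second case now gives a $\nu$-dimensional subspace of $\Pi$ that annihilates all holomorphic multivalued fields. Hence admissibility amounts to at most $b-\nu$ linear conditions. By \eqref{dimension} we get $\dim\Sol\geq3g+\nu=\dim\Pi_0$.
\end{proof}

\section{The index}\label{sec:index}

\begin{say}
Let $\A$ be the space of sections $A$ of $L^{-1}$ that are smooth off the branch points and, near the branch points, differ from an element $c(A)\in\Pi$ by a smooth section. Let $\A_0=\ker c$ be the subspace of smooth sections. For $A\in\A$ the form $A\,dz$ is a smooth $(1,0)$-form on $M$, and the function $F_A:=\rho^{-1}A_{\bar z}$ belongs to $L^2(dA)$. Writing $dm$ for the Lebesgue measure in the variable $z$, set
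\[
B(A_1,A_2):=\int_M\Bigl(\rho\,F_{A_1}\overline{F_{A_2}}-\tfrac12A_1\overline{A_2}\Bigr)dm .
\]
\end{say}

\begin{lemma}\label{spectral}
The Hermitian form $B$ on $\A$ has index $g-1+\Ind\phi$ and nullity $\Nul\phi$.
\end{lemma}

\begin{proof}
Let $0=\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of the Dirichlet integral with respect to $dA$, and let $f_j$ be orthonormal eigenfunctions. They are smooth on $M$. Moreover $\Ind\phi$ is the number of eigenvalues below $2$, and $\Nul\phi$ is the multiplicity of $2$.

Holomorphic $1$-forms belong to $\A$, and so do the forms $\partial f_j$. Indeed, in a local coordinate $\zeta$ on $M$ the eigenvalue equation shows that $(f_j)_{\zeta\bar\zeta}$ is $z_\zeta$ times a smooth function. Solving a local $\bar\partial$-equation, we see that $(f_j)_\zeta$ is a holomorphic function plus $z_\zeta$ times a smooth one.

By the Hodge decomposition any $A\in\A$ can be written as $A\,dz=\theta+\partial f$, with $\theta$ holomorphic and $f$ smooth. Then $F_A=\frac14\Delta f$. If $f=\sum a_jf_j$, we obtain
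\[
B(A,A)=-\tfrac14n(\theta)+\tfrac1{16}\sum_{j\geq1}\lambda_j(\lambda_j-2)|a_j|^2 .
\]
The lemma follows.
\end{proof}

\begin{say}\label{bochner}
Every $A\in\A_0$ equals $\rho\bar w$ for a smooth section $w$ of $L$. The Bochner--Kodaira identity for the Hermitian bundle $L$ reads
\[
B(A,A)=\int_M\Bigl(|\nabla w|^2-\tfrac12\rho|w|^2\Bigr)dA=\int_M\rho\,|w_{\bar z}|^2dm .
\]
So $B$ is non-negative on $\A_0$, with null space $\K:=\{\rho\bar w:w\in H^0(L)\}$.
\end{say}

\begin{lemma}\label{green}
Let $u$ be admissible and let $w$ be a holomorphic multivalued field with $P(w)=\sigma P(u)$. Then $A:=(\nabla u)_z-\rho\bar w$ belongs to $\A$ and $c(A)=c(u'')$. Moreover
\begin{gather}
B(A,A_1)=\pi\,\overline{\langle c(A_1),w\rangle}\quad\text{for all }A_1\in\A,\label{pairing}\\
B(A,A)=-\tfrac12H\bigl(P(u),P(u)\bigr).\label{value}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{sigma} the section $A$ is single-valued. It differs from $u''$ by a smooth term, which proves the first assertion. From \eqref{nabla} we get
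\[
F:=F_A=-\tfrac12\nabla u-\overline{\nabla w},\qquad F_z=-\tfrac12A .
\]
Hence off the branch points the integrand of $B(A,A_1)$ is
\[
(F\overline{A_1})_z\,dm=\tfrac i2\,d(F\overline{A_1}\,d\bar z).
\]
Remove small discs around the branch points and apply the Stokes theorem. Near such a point $F\,d\bar z$ is the sum of $-\overline{dw}$ and a bounded multiple of $d\bar z$. The second term contributes nothing in the limit, because $A_1dz$ is smooth. The boundary circles are run clockwise, so the first term contributes $\frac i2\,\overline{2\pi i\langle c(A_1),w\rangle}$. This is \eqref{pairing}. Taking $A_1=A$ and using \eqref{reciprocity} we get \eqref{value}.
\end{proof}

\begin{teo}\label{formula}
If $d\geq g$, then
\[
\Ind\phi=2d-2g-1-\nu+q,\qquad\Nul\phi=3+2\nu+n_0 .
\]
In particular \eqref{lower} holds. The map is nondegenerate if and only if $\nu=n_0=0$, and then $\Ind\phi=2d-2g-1+q$ with $0\leq q\leq3g$.
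\end{teo}

\begin{proof}
Formula \eqref{pairing} with $u=0$ shows that the $B$-orthogonal of the isotropic space $\K$ is $\K^\perp=c^{-1}(\Pi_0)$. By \eqref{codim} it has codimension $r:=h-3-\nu$. Splitting off $r$ hyperbolic planes, we find
\[
\operatorname{index}B=r+\operatorname{index}B|_{\K^\perp},\qquad
\operatorname{nullity}B=\operatorname{nullity}B|_{\K^\perp}-r .
\]
Apply Lemma \ref{green} to representatives of a basis of $\Sol$. The required fields $w$ exist by \ref{multi}. Let $\mathcal W\cong\Sol$ be the span of the resulting sections. By Lemma \ref{iso} we have $\K^\perp=\A_0\oplus\mathcal W$, and by \eqref{pairing} this sum is orthogonal.

On $\A_0$ the form has index $0$ and nullity $h$. By \eqref{value}, on $\mathcal W$ it has index $q$ and nullity $\nu+n_0$. Thus Lemma \ref{spectral} gives
\[
g-1+\Ind\phi=h-3-\nu+q,\qquad\Nul\phi=h+\nu+n_0-r .
\]
These are the stated formulas.
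\end{proof}

The next statement is the bound \eqref{CM} for an arbitrary map. The argument is that of Ros \cite{Ro} and Chodosh and Maximo \cite{CM}. We include it to show that a restriction on the degree is necessary.

\begin{prop}\label{threshold}
If $d\geq g$, then \eqref{CM} holds. Hence $\Ind\phi=2d-2g-1$ is possible only for $d\geq2g+1$.
\end{prop}

\begin{proof}
A section $w\in H^0(L)$ defines a real vector field $X:M\to\R^3$ along $\phi$. By \ref{bochner},
\[
\sum_{i=1}^3Q(X_i)=\int_M\bigl(2|\nabla w|^2-\rho|w|^2\bigr)dA=0 .
\]
Suppose that the $X_i$ are orthogonal to all eigenfunctions with eigenvalue less than $2$. Then $\Delta X+2X=0$, and the normal component of this equation says that $\operatorname{div}X=0$. So $X$ is locally a Killing field, and by the identity principle it is an infinitesimal rotation. Counting real dimensions, we get $2h-3\Ind\phi\leq3$.
\end{proof}

\section{A family of tori}\label{sec:tori}

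\begin{say}
Let $M$ be the elliptic curve $y^2=x^3+1$. Put $\omega:=dx/2y$ and $\chi:=x\omega$. Their classes form a basis of $H^1(M,\C)$. The automorphism $x\mapsto e^{2\pi i/3}x$ multiplies them by conjugate cube roots of unity. So $\chi$ spans $H^{0,1}$ and is orthogonal to $\omega$. Moreover
\[
n(\omega)>0,\qquad n(\chi)=-\kappa\,n(\omega)\quad\text{with }\kappa>0 .
\]
We have $dx=2y\,\omega$ and $dy=3x^2\omega$. Therefore
\[
d(xy)=(5y^2-3)\,\omega,\qquad d\frac yx=\Bigl(x-\frac2{x^2}\Bigr)\omega,\qquad d\frac y{x^2}=-\Bigl(1+\frac4{x^3}\Bigr)\omega .
\]
Write $\sim$ for equality modulo exact forms. Then $y\omega$, $xy\omega$ and $x^{-2}y\omega$ are exact, and
\begin{equation}\label{relations}
y^2\omega\sim\tfrac35\omega,\qquad x^{-2}\omega\sim\tfrac12\chi,\qquad x^{-3}\omega\sim-\tfrac14\omega .
\end{equation}
\end{say}

\begin{prop}\label{torus}
For $a\in\C\setminus\{\pm1\}$ and $\lambda>0$ consider the map of degree five
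\[
\phi_{a,\lambda}:=\lambda\,x(y-a).
\]
It has $\nu=0$. The form $H|_{\V}$ is diagonal in a suitable basis, and up to a common positive factor its entries are
\begin{equation}\label{entries}
2\lambda^2\bigl(1-2\kappa|a|^2\lambda^2\bigr),\qquad
\bigl|a^2+\tfrac35\bigr|^2\lambda^4-\tfrac\kappa4,\qquad
\tfrac14\bigl(1-2\kappa|a|^2\lambda^2\bigr).
\end{equation}
\end{prop}

\begin{proof}
Set $z:=x(y-a)$. Its only pole is the point at infinity, of order five, and
\[
dz=D\,\omega,\qquad D:=5y^2-2ay-3 .
\]
Since $a\neq\pm1$, the zeros of $z$ are simple and $D$ does not vanish there. By \ref{hat} and \ref{polar}, the space $\Sol$ is identified with the space of meromorphic forms $\eta$ such that:
\begin{enumerate}
\item $\eta$, $z\eta$ and $z^2\eta$ are of the second kind;
\item at each affine point $p$ the pole of $\eta$ has order at most $1+\operatorname{ord}_pD$;
\item at infinity $\eta$ vanishes to order at least five.
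\end{enumerate}
These conditions do not depend on $\lambda$. Consider
\[
\eta_0:=d\frac1D,\qquad\eta_1:=\frac1z\,d\frac{(y-a)^2}D,\qquad\eta_2:=\frac1{z^2}\,d\frac{(y-a)^3}D .
\]
These forms are holomorphic where $y=a$. They are also holomorphic where $x=0$, since $dy$ has a double zero there. So (2) holds. At infinity they vanish to order at least $5$, $7$ and $6$ respectively, so (3) holds. Integrating by parts and using \eqref{relations} we get
\begin{align*}
\eta_0&\sim0, & z\eta_0&\sim-\omega, & z^2\eta_0&\sim-2z\omega\sim2a\chi,\\
\eta_1&\sim\frac\omega{x^2}\sim\frac\chi2, & z\eta_1&\sim0, & z^2\eta_1&\sim-(y-a)^2\omega\sim-\bigl(a^2+\tfrac35\bigr)\omega,\\
\eta_2&\sim\frac{2\omega}{x^3}\sim-\frac\omega2, & z\eta_2&\sim\frac{y-a}{x^2}\,\omega\sim-\frac a2\chi, & z^2\eta_2&\sim0 .
\end{align*}
This proves (1). The three period classes are linearly independent, so they form a basis of $\V$. In each column of the table the entries are mutually orthogonal, so this basis is $H$-orthogonal. Formula \eqref{components}, applied to $(\eta_j,\lambda z\eta_j,\lambda^2z^2\eta_j)$, gives \eqref{entries}.

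Finally assume that $\eta\in\Sol$ has zero period class. Then $\eta=dk$ for a meromorphic function $k$ that vanishes at infinity. By (3) it vanishes there to order at least six. Together with (2) this shows that $kD$ is holomorphic on $M$. Hence $\eta$ is a multiple of $\eta_0$, whose period class is not zero. So $\eta=0$ and $\nu=0$.
\end{proof}

\begin{say}\label{four}
By Theorem \ref{formula} and \eqref{entries}, the following choices give nondegenerate maps:
\[
\begin{array}{c|c|c|c}
a&\lambda&q&\Ind\phi_{a,\lambda}\\\hline
i\sqrt{3/5}&\text{large}&0&7\\
2&\text{large}&1&8\\
0&\text{small}&2&9\\
0&\text{large}&3&10
\end{array}
\]
The first line is the case of equality in \eqref{lower} for $g=1$ and $d=5$.
\end{say}

\section{Necks}\label{sec:necks}

\begin{say}
A \emph{neck} of a holomorphic map is an annulus that is mapped onto a disc $\{|z|<r\}$ as a branched double cover. If the two critical values are $z_0\pm2\eps$, the neck has a coordinate $t$ such that
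\[
z=z_0+t+\eps^2/t .
\]
The circle $|t|=|\eps|$ is its \emph{core}.

We say that a sequence of maps $\phi_n:M_n\to S^2$ \emph{splits} into the maps $\psi_i:N_i\to S^2$, $i=0,\dots,k$, if the following conditions hold.
\begin{enumerate}
\item $M_n$ contains $k$ disjoint separating necks over fixed discs, and on each of them $z_0,\eps\to0$.
\item The $k+1$ components of the complement of the cores are identified holomorphically with domains in the $N_i$. These domains are obtained by removing discs or slits that shrink to finitely many unramified points, the \emph{nodes}.
\item Off the nodes $\phi_n\to\psi_i$ locally uniformly. Each half of a neck converges to the punctured disc around a node that lies over $\{|z|<r\}$.
\end{enumerate}
Then genus and degree are additive, and $H^1(M_n,\s)$ is the $H$-orthogonal sum of the spaces $H^1(N_i,\s)$.
\end{say}

\begin{lemma}\label{neck}
Assume that $\phi_n$ splits into nondegenerate maps $\psi_i$, each of degree at least the genus of $N_i$. Then for large $n$ the map $\phi_n$ is nondegenerate and $q(\phi_n)=\sum_iq(\psi_i)$.
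\end{lemma}

\begin{proof}
Cut each $N_i$ along a canonical system of loops that avoids the discs around the nodes. Every loop in the resulting cut surface is null-homologous in $M_n$, so a multivalued field has a single-valued branch on it. Fix an unramified point $o$ of $N_0$, away from the cuts and the nodes. Represent each element of $\Sol(\phi_n)$ by the branch $u$ whose $2$-jet at $o$ vanishes. Let $\|u\|$ be the sum of a fixed norm of $P(u)$ and of the supremum of the spherical length of $u$ on the cut surfaces $N_i$, with the discs $\{|z|<r/2\}$ around the nodes removed.

Let $u_n\in\Sol(\phi_n)$ have norm one. By the maximum principle the $u_n$ are uniformly bounded on the necks as well. So a subsequence converges, locally uniformly off the nodes, to multivalued fields $v_i$ on $N_i$. These extend holomorphically over the nodes, and they are not all zero. Near a branch point of $\psi_i$ the holomorphic functions $du_n/d\phi_n$ converge on a small circle, hence inside it. Thus $v_i$ is admissible.

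We claim that at the two nodes of a neck the limit fields have the same $2$-jet in $z$. On the neck write
\[
u_n=f_n(t)+k_n(\eps^2/t),
\]
where $f_n$ and $k_n$ are holomorphic and uniformly bounded on a fixed disc around $0$, and $f_n(0)=k_n(0)$. We may assume that they converge to $f$ and $k$. The two limit fields are then $f(z)+k(0)$ and $f(0)+k(z)$. Admissibility says that $du_n/dt$ vanishes at $t=\pm\eps$. This means that the derivative of $f_n-k_n$ vanishes at $\pm\eps$. In the limit $f-k$ vanishes to order three at $0$, which proves the claim.

Suppose that $P(v_i)=0$ for all $i$. Since $\psi_i$ has $\nu=0$, each $v_i$ belongs to $\s$. By the claim they are all equal, and by the normalization at $o$ they vanish. This is a contradiction. Hence there is a constant $C$ such that $\|u\|\leq C|P(u)|$ on $\Sol(\phi_n)$ for all large $n$.

It follows that $\phi_n$ has $\nu=0$, and that every limit of unit vectors of $\V(\phi_n)$ lies in $\bigoplus_i\V(\psi_i)$. These spaces have the same dimension by Lemma \ref{iso}, so $\V(\phi_n)\to\bigoplus_i\V(\psi_i)$. On the limit space $H$ is nondegenerate. Therefore for large $n$ it is nondegenerate on $\V(\phi_n)$, with the same signature.
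\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{formula} it remains to construct, for $d\geq5g$ and $0\leq q\leq3g$, a nondegenerate map with the given value of $q$. Write $q=q_1+\dots+q_g$ with $0\leq q_i\leq3$. Take the corresponding $g$ tori from \ref{four}, together with $d-5g$ copies of the identity of $S^2$, and arrange them in a chain.

For each consecutive pair choose a common regular value, these values being distinct, and a point above it on each of the two surfaces. Cut the two surfaces along the lifts of a short segment centred at this value and glue them crosswise. The result is a branched cover of genus $g$ and degree $d$. As the segments shrink, these covers split into the given maps. Lemma \ref{neck} concludes the proof.
\end{proof}

\section{Application to minimal surfaces}\label{sec:applications}

\begin{say}
Fix a nondegenerate map $\psi:M\to S^2$ of degree at least $g$ and a point $p\in M$. We first build a branched minimal surface with Gauss map $\psi$, and then we replace each branch point by a neck leading to a sphere. The treatment of the periods follows familiar lines. They are viewed as quadrics on a space of spinors, as in Pirola \cite{Pi}, and they are corrected by the implicit function theorem, as in \cite{AFL}.

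Write $\psi=\tau_2/\tau_1$, where $\tau_1,\tau_2$ are sections of $\psi^*\OO(1)$ without common zeros. Let $S$ be a square root of $K_M$ and set
\[
N:=S\otimes\psi^*\OO(-1),\qquad V_k:=H^0(N(kp)).
\]
For $f_1,f_2\in V_k$ the $\s$-valued differential
\[
\Theta(f_1,f_2):=\tfrac12f_1f_2\,(Z\tau_1-\tau_2)^2
\]
has no pole other than $p$, so it is of the second kind. As soon as $\dim V_k>6g$, the $6g$ quadratic equations $[\Theta(f,f)]=0$ have a non-zero solution. Fix such a solution $f_0$.
\end{say}

\begin{lemma}\label{onto}
If $k$ is large, then for every $x\in M$ the linear map
\[
H^0(N(kp-x))\longrightarrow H^1(M,\s),\qquad f\longmapsto[\Theta(f_0,f)],
\]
is surjective.
\end{lemma}

\begin{proof}
Let $T$ be the reduced divisor on $M\setminus\{p\}$ formed by the zeros of $f_0$, the branch points of $\psi$ and, if $x\neq p$, the point $x$. Choose first $m$ and then $\ell$ large, independently of $x$. Apply \ref{multi} with $E=\ell p-mT$. We get a multivalued field $u$ with any prescribed period class. It has no pole other than $p$, and at each point of $T$ it agrees to order $m$ with an element of $\s$.

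Hence $d\hat u$ is holomorphic off $p$ and vanishes on $T$ to higher order than $f_0$. The order of its pole at $p$ is bounded independently of $x$. Since $(Z\tau_1-\tau_2)^2$ vanishes nowhere, we have $d\hat u=\Theta(f_0,f)$ with $f\in H^0(N(kp-x))$, provided $k$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{minimal}]
Let $0\leq q\leq3g$. By Theorem \ref{main} we can choose $\psi$ as above with $q(\psi)=q$. Let $k$ be any sufficiently large integer. By Lemma \ref{onto} the cone $\{f\in V_k:[\Theta(f,f)]=0\}$ is a complex manifold near $f_0$, and evaluation at any point of $M$ is a submersion on it. By Sard's theorem it contains an element $f$ near $f_0$ whose zeros, as a section of $N(kp)$, are simple and avoid $p$, the branch points and the poles of $\psi$.

Choose $s\in H^0(S(kp))$ that does not vanish at any zero of $f$. By the implicit function theorem there are $f_\delta\in V_k$, tending to $f$ as $\delta\to0$, such that the spinors
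\[
s_1:=f_\delta\tau_1,\qquad s_2:=f_\delta\tau_2+\delta s
\]
have exact products $s_1^2$, $s_1s_2$, $s_2^2$. For small $\delta\neq0$ they have no common zero as sections of $S(kp)$. Therefore
\[
\operatorname{Re}\int\bigl(s_1^2-s_2^2,\ i(s_1^2+s_2^2),\ 2s_1s_2\bigr)
\]
is a minimal immersion of $M\setminus\{p\}$. It is complete because the integrand has a pole at $p$. Its Gauss map
\[
\phi_\delta=\frac{s_2}{s_1}=\psi+\frac{\delta s}{f_\delta\tau_1}
\]
has degree $d=g-1+k$.

Off the zeros of $f$ we have $\phi_\delta\to\psi$. Near a zero $x$ of $f_\delta$ use the coordinate $\zeta=\psi-\psi(x)$. Then
\[
\phi_\delta=\psi(x)+\zeta+\delta\,G_\delta(\zeta)/\zeta ,
\]
where $G_\delta$ converges to a holomorphic function without zeros. By Rouch\'e's theorem this function has two critical points near $\zeta=0$, whose values approach $\psi(x)$, and it takes twice each value in a small fixed disc around $\psi(x)$. The preimage of that disc is thus a neck. It surrounds a disc containing one simple pole, which is mapped bijectively onto the complementary disc of the sphere.

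So as $\delta\to0$ the maps $\phi_\delta$ split into $\psi$ and one copy of the identity for each zero of $f$. By Lemma \ref{neck} and Theorem \ref{formula}, for small $\delta$ the map $\phi_\delta$ is nondegenerate and has index $2d-2g-1+q$. This is the Morse index of the immersion \cite{FC}. Since $k$ was any large integer and $q$ takes finitely many values, the theorem follows.
\end{proof}

\end{document}
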